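\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
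{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\multint{\Xint\times}

\title{A Direct Comparison of Two Formulas for the Gross-Stark Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a totally real field. The diagonal entries of the Gross regulator matrix can be expressed through Dasgupta's $p$-adic formula for the Gross-Stark units, and also through a cohomological formula of Dasgupta-Spie\ss. Honnor proved that the two expressions agree when $F$ is cubic, and Dasgupta-Honnor-Spie\ss\ treated all degrees. We give a short proof, valid in every degree, which yields an exact equality in $F_\fp^\ast$. It works with an arbitrary Shintani domain and with every smoothing prime for which the formulas are defined.
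\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $n\geq 2$ with ring of integers $\cO$. Let $H/F$ be a finite abelian extension, and let $\fp$ be a prime of $F$, above the rational prime $p$, which splits completely in $H$. To these data and an auxiliary prime $\lambda$, the Brumer-Stark conjecture attaches a $\fp$-unit of $H$, the Gross-Stark unit. We study two formulas for it, both built from the values of Shintani zeta functions at $s=0$.

The first is due to Dasgupta (Definition 3.18, \cite{Das}). It is a multiplicative integral attached to a Shintani domain, multiplied by a power of a $\fp$-unit $\pi$ of $F$ and by a unit called the error term. The second is a cap product with the Eisenstein cocycle. Dasgupta-Spie\ss\ used it to conjecture the values of the principal minors of the Gross regulator matrix (Conjecture 3.1, \cite{DS}). They predicted that the two formulas give the same diagonal entries (Remark 4.5, \cite{DS}), and proved this for $n=2$ (Theorem 4.4, \cite{DS}).

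The case $n=3$ is the main theorem of Honnor's paper \cite{Hon}, which follows an earlier attempt by Tsosie \cite{Tso}. Honnor passes to a carefully chosen finite index subgroup of the units, controls the position of the $\pi^{-1}$-translate of its fundamental domain, and then matches the two formulas cone by cone. Dasgupta-Honnor-Spie\ss\ \cite{DHS} settled all degrees. They first compare the formulas modulo the totally positive units congruent to $1$ modulo the conductor. They then remove this ambiguity by enlarging the conductor. This requires norm compatibility relations, a comparison with another cohomological formula, and a separate argument when the conductor is trivial.

The purpose of this paper is to give a simpler proof (Theorems \ref{main} and \ref{exact}). We compute the error term exactly, so that no ambiguity arises. The group of units, the conductor and the Shintani domain stay fixed throughout, and the position of the translates of the domain plays no role.

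\subsection{Summary of proof}

Let $E$ be the relevant group of units and $\cD$ a Shintani domain for $E$. The error term is defined from the intersections $\epsilon\cD\cap\pi^{-1}\cD$, which are hard to describe. The main observation (Lemma \ref{errorlemma}) is that it can be read off from \emph{any} identity of functions
\[ \pi^{-1}\one_\cD-\one_\cD=\sum_k(\theta_k-1)f_k, \qquad \theta_k\in E, \]
in which the $f_k$ are integer combinations of cones. Namely, it is the product of the $\theta_k$, each raised to the zeta value of $f_k$.

The cocycle relation supplies just such an identity, with a signed fundamental domain $B_0$ in place of $\one_\cD$. To return to $\cD$ we cut $B_0$ along the translates of $\cD$. This changes the error term and the multiplicative integral by factors which cancel. The argument occupies \S\ref{s:cut} and \S\ref{s:calc}, and it proves the theorem for all $\lambda$ outside a finite set depending on the domains. A restriction of this kind is also imposed in (\S6.3, \cite{Hon}). In \S\ref{s:rest} we remove it.

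Several ingredients come from earlier work. Signed fundamental domains are due to Diaz y Diaz-Friedman \cite{DF}, building on Colmez \cite{Col}, and their link with the cocycle is explained in \cite{CDG}. The expansion (\ref{cap}) of the cap product is the one used in \cite{DS} and \cite{Hon}. Cutting one domain along another, and the resulting cancellation, go back to Dasgupta (Proposition 3.15 and Theorem 5.3, \cite{Das}). The complex of polyhedral chains in \S\ref{s:rest} is classical; see for example \cite{Dup}. We use none of the results of \cite{Hon} or \cite{DHS}.

\section{Shintani zeta functions}

Let $\ff$ be the conductor of $H/F$ and $G_\ff$ the narrow ray class group modulo $\ff$. Fix a finite set $R$ of places, not containing $\fp$, which contains the infinite places and the divisors of $\ff$. Put $S=R\cup\{\fp\}$. Let $\lambda$ be a prime of $F$ whose norm is a prime number $\ell\geq n+2$ lying below no prime of $S$. The letter $\fb$ denotes a fractional ideal prime to $S$ and $\ell$.

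We write $F_+$ for the totally positive elements of $F$, and $E$ for the group of units in $F_+$ which are $1$ modulo $\ff$. It is free of rank $n-1$. If $e$ is the order of $\fp$ in $G_\ff$, choose a generator $\pi\in F_+$ of $\fp^e$ with $\pi\equiv1\pmod\ff$. Set
\[ \Gamma=E\times\langle\pi\rangle, \qquad \OO=\cO_\fp-\pi\cO_\fp . \]
The real embeddings, taken in a fixed order, place $F_+$ inside $\R_+^n$. Multiplicative groups act on functions by $(\gamma f)(x)=f(\gamma^{-1}x)$.

\begin{definition}
A \textbf{Shintani cone} is a set $C(v_1,\dots,v_r)=\R_+v_1+\dots+\R_+v_r$ with $v_1,\dots,v_r\in F_+$ linearly independent and $r\geq1$. It is \textbf{good} if the $v_i$ can be chosen in $\cO-\lambda$. A \textbf{Shintani set} is a finite disjoint union of Shintani cones, and a \textbf{Shintani domain} is a Shintani set $\cD$ with $\R_+^n=\bigsqcup_{\epsilon\in E}\epsilon\cD$.
\end{definition}

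Let $\cK$ be the group of functions $\R^n_+\to\Z$ generated by the characteristic functions of Shintani cones, and let $\cK_\lambda$ be the subgroup generated by those of good cones. Faces of good cones are good, and $\cK_\lambda$ is stable under the elements of $F_+$ prime to $\ell$, hence under $\Gamma$. A given element of $\cK$ lies in $\cK_\lambda$ for all but finitely many $\lambda$.

Shintani domains exist (Proposition 4, \cite{Shi}). If $D$ and $D'$ are Shintani sets, then so is $D\cap D'$, and $\epsilon D\cap D'$ is empty for all but finitely many $\epsilon\in E$ (Lemma 3.14, \cite{Das}). In particular $\cK$ is closed under products, and $\sum_{\epsilon\in E}\epsilon f$ is a well defined function for $f\in\cK$.

For $f\in\cK$, a compact open $U\subset F_\fp$ and $\mathrm{Re}(s)>1$, put
\[ \zeta_R(\fb,f,U,s)=\N\fb^{-s}\sum_\alpha f(\alpha)\,\N\alpha^{-s}. \]
Here $\alpha$ runs over the elements of $F_+\cap U$ which are prime to $R$, are $1$ modulo $\ff$, and lie in $\fb^{-1}$ locally at each prime other than $\fp$. By \cite{Shi} this series continues meromorphically and has a rational value at $s=0$. We define
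\[ \nu(f,U)=\nu_\fb(f,U)=\zeta_R(\fb,f,U,0)-\ell\,\zeta_R(\fb\lambda^{-1},f,U,0)\in\Q, \]
and write $\nu(D,U)$ when $f=\one_D$. This is additive in $f$ and in $U$. The substitution $\alpha\mapsto\gamma\alpha$ shows that
\begin{equation}\label{equiv}
\nu(\gamma f,\gamma U)=\nu(f,U)\qquad(\gamma\in\Gamma).
\end{equation}
The only other property we need is integrality, which rests on the method of Cassou-Nogu\`es.

\begin{proposition}[Proposition 3.12, \cite{Das}]
If $f\in\cK_\lambda$, then $\nu(f,U)\in\Z$ for all $U$.
\end{proposition}

The cited result treats $U\subset\cO_\fp$, and the general case follows from (\ref{equiv}). Thus each $f\in\cK_\lambda$ gives a $\Z$-valued measure $\nu(f)$ on $F_\fp$.

\section{The Gross regulator matrix}

Let $\chi$ be a totally odd character of $F$ with $\chi(\fp)=1$. Whenever $\chi$ appears, $H$ is the field it cuts out, and $K$ is a finite extension of $\Q_p$ containing its values. Consider the homomorphisms
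\[ o_\fp=\ord_\fp, \qquad l_\fp=\log_p\circ\,\N_{F_\fp/\Q_p} \]
from $F_\fp^\ast$ to $K$. The diagonal entry at $\fp$ of the Gross regulator matrix is $-l_\fp(u)/o_\fp(u)$, where $u$ spans the $\chi^{-1}$-component of the $\fp$-units of $H$. We recall the formula which Dasgupta-Spie\ss\ proposed for it.

\subsection{The Eisenstein cocycle}

Let $e_1=(1,0,\dots,0)$. For $x_1,\dots,x_n\in F_+$ define $\kappa(x_1,\dots,x_n)\in\cK$ by
\[ \kappa(x_1,\dots,x_n)(y)=\sign\det(x_1,\dots,x_n)\lim_{t\to0^+}\one_{C(x_1,\dots,x_n)}(y+te_1), \]
with value $0$ if the $x_i$ are dependent. Up to sign, this is the characteristic function of a cone together with some of its faces. It lies in $\cK_\lambda$ if the $x_i$ are prime to $\ell$, and $\kappa(\gamma x_1,\dots,\gamma x_n)=\gamma\kappa(x_1,\dots,x_n)$ for $\gamma\in F_+$. We use the bar notation $[\gamma_1|\dots|\gamma_k]=(1,\gamma_1,\gamma_1\gamma_2,\dots,\gamma_1\cdots\gamma_k)$.

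\begin{theorem}[Theorems 1.1 and 1.5, \cite{CDG}; Theorem 1, \cite{DF}]\label{cones}
The following hold.
\begin{enumerate}[i)]
\item For $x_0,\dots,x_n\in F_+$ we have $\sum_{i=0}^n(-1)^i\kappa(x_0,\dots,\widehat{x_i},\dots,x_n)=0$.
\item If $\varepsilon_1,\dots,\varepsilon_{n-1}$ is any basis of $E$ and
\[ B_0=\sum_{\tau\in S_{n-1}}\sign(\tau)\,\kappa[\varepsilon_{\tau(1)}|\dots|\varepsilon_{\tau(n-1)}], \]
then $\sum_{\epsilon\in E}\epsilon B_0$ is constant on $\R_+^n$, equal to $1$ or $-1$. The sign changes when $\varepsilon_1$ is inverted.
\end{enumerate}
\end{theorem}

A short proof is included in the appendix. By i), the map $(x_1,\dots,x_n)\mapsto\nu_\fb(\kappa(x_1,\dots,x_n))$ is a homogeneous $(n-1)$-cocycle on $\Gamma$ with values in the $\Z$-valued measures on $F_\fp$. We denote its class by $\omega^\fp_{\ff,\fb,\lambda}$, and put
\[ \omega^\fp_{\chi,\lambda}=\sum_{[\fb]\in G_\ff/\langle\fp\rangle}\frac{\chi(\fb)}{1-\chi(\lambda)\ell}\,\omega^\fp_{\ff,\fb,\lambda}. \]

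Fix a basis of $E$ for which the constant in ii) is $1$, and set $\varepsilon_0=\pi$. Then $H_n(\Gamma,\Z)\cong\Z$ is generated by
\[ \vartheta=\sum_\tau\sign(\tau)\,[\varepsilon_{\tau(0)}|\dots|\varepsilon_{\tau(n-1)}], \]
where $\tau$ runs over the permutations of $\{0,\dots,n-1\}$.

\subsection{1-cocycles attached to homomorphisms}

Let $\phi=\one_{\pi\cO_\fp}$. For $\gamma\in F_\fp^\ast$ define a function $z(\gamma):F_\fp\to F_\fp^\ast$ by
\begin{equation}\label{z}
z(\gamma)(x)=\gamma^{\phi(x/\gamma)}\,x^{\phi(x)-\phi(x/\gamma)}.
\end{equation}
The exponent of $x$ vanishes near $0$, where we read the second factor as $1$. So $z(\gamma)$ is continuous and equals $1$ outside a compact set. The map $z$ is a $1$-cocycle on $F_\fp^\ast$, introduced by Spie\ss\ (see \S3.1, \cite{DS}), and we write $c_\id$ for its class. For a continuous homomorphism $g:F_\fp^\ast\to K$, the class $c_g$ is represented by $\gamma\mapsto g\circ z(\gamma)$. These classes are unchanged if $\phi$ is replaced by any other compactly supported locally constant function $F_\fp\to\Z$ with value $1$ at $0$.

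\subsection{The diagonal entries}

Integration pairs functions with measures. Written out on cocycles, the resulting cap product is
\begin{equation}\label{capdef}
c_g\cap(\omega^\fp_{\ff,\fb,\lambda}\cap\vartheta)=\sum_\tau\sign(\tau)\int_{F_\fp}g\circ z(\varepsilon_{\tau(0)})\,d\nu\big(\varepsilon_{\tau(0)}\kappa[\varepsilon_{\tau(1)}|\dots|\varepsilon_{\tau(n-1)}]\big).
\end{equation}
Other conventions for cap products change this by a sign depending only on $n$, which can be absorbed into $\vartheta$.

\begin{definition}[Proposition 3.6, \cite{DS}]
The analytic diagonal entry is
\[ \mathcal{R}_p(\chi)_{\fp,\mathrm{an}}=-\frac{c_{l_\fp}\cap(\omega^\fp_{\chi,\lambda}\cap\vartheta)}{c_{o_\fp}\cap(\omega^\fp_{\chi,\lambda}\cap\vartheta)}. \]
\end{definition}

\section{The multiplicative integral formula}

Let $\mu$ be a $\Z$-valued measure on a compact open set $X\subset F_\fp$, and let $\psi:X\to F_\fp^\ast$ be continuous. The \textbf{multiplicative integral} is
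\[ \multint_X\psi\,d\mu=\lim\prod_U\psi(x_U)^{\mu(U)}\in F_\fp^\ast, \]
the limit being over finer and finer partitions of $X$ into compact open sets $U$, with $x_U\in U$. Using this integral in (\ref{capdef}), with $g=\id$, defines $c_\id\cap(\omega^\fp_{\ff,\fb,\lambda}\cap\vartheta)\in F_\fp^\ast$. A continuous homomorphism $g:F_\fp^\ast\to K$ turns Riemann products into Riemann sums, so
\begin{equation}\label{applyg}
g\big(c_\id\cap(\omega^\fp_{\ff,\fb,\lambda}\cap\vartheta)\big)=c_g\cap(\omega^\fp_{\ff,\fb,\lambda}\cap\vartheta).
\end{equation}

Let $\cD$ be a Shintani domain. One says that $\lambda$ is \textbf{$\pi$-good} for $\cD$ if there are finitely many good cones $C_i$ and units $\epsilon_i\in E$ with $\cD=\bigsqcup C_i$ and $\pi^{-1}\cD=\bigsqcup\epsilon_iC_i$. The characteristic functions of $\cD$ and of each $\epsilon\cD\cap\pi^{-1}\cD$ then lie in $\cK_\lambda$, so the following definition makes sense.

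\begin{definition}[Definition 3.18, \cite{Das}]
Suppose that $\lambda$ is $\pi$-good for $\cD$. The \textbf{error term} is
\[ \epsilon(\fb,\cD,\pi)=\prod_{\epsilon\in E}\epsilon^{\nu(\epsilon\cD\cap\pi^{-1}\cD,\,\cO_\fp)}\in E, \]
and Dasgupta's formula is
\[ u_{\fp,\lambda}(\fb,\cD)=\epsilon(\fb,\cD,\pi)\;\pi^{\nu(\cD,\cO_\fp)}\multint_\OO x\,d\nu(\cD)\in F_\fp^\ast. \]
\end{definition}

The exponent of $\pi$ is the value at $0$ of the smoothed partial zeta function of the narrow ray class of $\fb$. Dasgupta conjectured that $u_{\fp,\lambda}(\fb,\cD)$ is the conjugate of the Gross-Stark unit by the Frobenius of $\fb$ (Conjecture 3.21, \cite{Das}). The corresponding $\chi$-component is
\[ \mathcal{U}_{\fp,\chi}=\sum_{[\fb]\in G_\ff/\langle\fp\rangle}u_{\fp,\lambda}(\fb,\cD)\otimes\frac{\chi(\fb)}{1-\chi(\lambda)\ell}\in F_\fp^\ast\otimes K. \]

\section{Comparing the formulas}

From now on $\cD$ is any Shintani domain and $\lambda$ is $\pi$-good for $\cD$. For $n=3$, the next two statements are the main theorem of \cite{Hon} and its strengthening in the same paper.

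\begin{theorem}\label{main}
For $F$ of any degree $n\geq2$,
\[ \mathcal{R}_p(\chi)_{\fp,\mathrm{an}}=-\frac{l_\fp(\mathcal{U}_{\fp,\chi})}{o_\fp(\mathcal{U}_{\fp,\chi})}. \]
More precisely, the numerators agree and the denominators agree.
\end{theorem}

\begin{theorem}\label{exact}
For $F$ of any degree $n\geq2$ and every $\fb$, we have in $F_\fp^\ast$
\[ c_\id\cap(\omega^\fp_{\ff,\fb,\lambda}\cap\vartheta)=u_{\fp,\lambda}(\fb,\cD). \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{exact}]
Apply $g=l_\fp$ or $g=o_\fp$ to Theorem \ref{exact} and use (\ref{applyg}). Multiplying by $\chi(\fb)/(1-\chi(\lambda)\ell)$ and summing over $\fb$ gives $c_g\cap(\omega^\fp_{\chi,\lambda}\cap\vartheta)=g(\mathcal{U}_{\fp,\chi})$.
\end{proof}

\begin{remark}
The choice of representatives $\fb$ is immaterial on both sides. Indeed, another representative has the form $\fb'=\beta\fb\fp^{-\ord_\fp\beta}$, where $\beta\in F_+$ is $1$ modulo $\ff$ and prime to $R$ and $\ell$. Then $\nu_{\fb'}(f,U)=\nu_\fb(\beta f,\beta U)$, so passing to $\fb'$ replaces $z$ and $\kappa$ in (\ref{capdef}) by $\beta z$ and $\beta\kappa$. Both cocycles are defined on the abelian group $\langle\Gamma,\beta\rangle$, which acts trivially on its own cohomology. Hence the cap product is unchanged, and by Theorem \ref{exact} so is $u_{\fp,\lambda}(\fb,\cD)$.
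\end{remark}

\subsection{Cutting along a Shintani domain}\label{s:cut}

We first show how to compute the error term without knowing the sets $\epsilon\cD\cap\pi^{-1}\cD$.

\begin{lemma}\label{errorlemma}
Suppose that $\pi^{-1}\one_\cD-\one_\cD=\sum_k(\theta_k-1)f_k$ is a finite sum with $\theta_k\in E$ and $f_k\in\cK_\lambda$. Then
\[ \epsilon(\fb,\cD,\pi)=\prod_k\theta_k^{\nu(f_k,\cO_\fp)}. \]
\end{lemma}

\begin{proof}
Define a homomorphism $m:\cK\to\Q\otimes E$ by
\[ m(f)=\sum_{\epsilon\in E}\nu(f\cdot\one_{\epsilon\cD},\cO_\fp)\otimes\epsilon . \]
Then $m(\one_\cD)=0$ and $m(\pi^{-1}\one_\cD)=1\otimes\epsilon(\fb,\cD,\pi)$. For $\theta\in E$, replace $\epsilon$ by $\theta\epsilon$ in the sum defining $m(\theta f)$. Since $\theta\cO_\fp=\cO_\fp$, equation (\ref{equiv}) gives
\[ m(\theta f)=\sum_{\epsilon\in E}\nu(f\cdot\one_{\epsilon\cD},\cO_\fp)\otimes\theta\epsilon=m(f)+\nu(f,\cO_\fp)\otimes\theta . \]
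Applying $m$ to the hypothesis therefore proves the lemma in $\Q\otimes E$. This suffices because $E$ is torsion free.
\end{proof}

The next proposition lets us pass between signed and ordinary fundamental domains.

\begin{proposition}\label{cutprop}
Let $f\in\cK$ satisfy $\sum_{\epsilon\in E}\epsilon f=0$.
\begin{enumerate}[1)]
\item We can write $f$ as a finite sum $\sum_j(\eta_j-1)h_j$ with $\eta_j\in E$ and $h_j\in\cK$.
\item If $f\in\cK_\lambda$, then the $h_j$ can be taken in $\cK_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of 1)]
Put $h_\epsilon=\one_\cD\cdot\epsilon^{-1}f$, which is zero for almost all $\epsilon\in E$. Then $\sum\epsilon h_\epsilon=f$ and $\sum h_\epsilon=0$, so $f=\sum(\epsilon-1)h_\epsilon$.
\end{proof}

We will apply the proposition only to $f=B_0-\one_\cD$, which does not depend on $\lambda$. For this $f$, the functions $h_\epsilon$ above already lie in $\cK_\lambda$ for all but finitely many $\lambda$. Part 2) is needed only for the remaining primes, and is proved in \S\ref{s:rest}.

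\subsection{Explicit calculations}\label{s:calc}

\begin{proof}[Proof of Theorem \ref{exact}]
For $0\leq i\leq n-1$ put
\[ B_i=\sum_{\tau(0)=i}\sign(\tau)\,\kappa[\varepsilon_{\tau(1)}|\dots|\varepsilon_{\tau(n-1)}]\in\cK_\lambda . \]
For $i=0$ this is the function in Theorem \ref{cones}. By (\ref{capdef}) and (\ref{equiv}), the cap product is the product over $i$ of the multiplicative integrals of $z(\varepsilon_i)(\varepsilon_ix)$ against $\nu(B_i)$. From (\ref{z}) we find
\[ z(\pi)(\pi x)=\pi^{\one_{\cO_\fp}(x)}\,x^{\one_\OO(x)}, \qquad z(\varepsilon_i)(\varepsilon_ix)=\varepsilon_i^{\one_{\pi\cO_\fp}(x)}\quad(i\geq1). \]
Hence
\begin{equation}\label{cap}
c_\id\cap(\omega^\fp_{\ff,\fb,\lambda}\cap\vartheta)=\pi^{\nu(B_0,\cO_\fp)}\multint_\OO x\,d\nu(B_0)\;\prod_{i\geq1}\varepsilon_i^{\nu(B_i,\pi\cO_\fp)}.
\end{equation}

By Theorem \ref{cones} ii) and Proposition \ref{cutprop}, we can write
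\begin{equation}\label{decomp}
B_0=\one_\cD+\sum_j(\eta_j-1)h_j, \qquad \eta_j\in E,\quad h_j\in\cK_\lambda .
\end{equation}
The measure $\nu(\eta_jh_j)$ is the image of $\nu(h_j)$ under $x\mapsto\eta_jx$, a map which preserves $\cO_\fp$ and $\OO$. It follows that
\begin{equation}\label{integral}
\nu(B_0,\cO_\fp)=\nu(\cD,\cO_\fp), \qquad \multint_\OO x\,d\nu(B_0)=\multint_\OO x\,d\nu(\cD)\;\prod_j\eta_j^{\nu(h_j,\OO)}.
\end{equation}

It remains to find the error term. Apply Theorem \ref{cones} i) to the $n+1$ entries of $[\varepsilon_{\tau(0)}|\dots|\varepsilon_{\tau(n-1)}]$, multiply by $\sign(\tau)$, and sum over $\tau$. The terms omitting the first entry add up to $\sum_i\varepsilon_iB_i$. The terms omitting an inner entry cancel in pairs, because $\Gamma$ is commutative. The terms omitting the last entry add up to $-\sum_iB_i$, because they carry the sign $(-1)^n$ and an $n$-cycle has sign $(-1)^{n-1}$. Thus $\sum_i(\varepsilon_i-1)B_i=0$. As $\varepsilon_0=\pi$, this says
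\[ \pi^{-1}B_0-B_0=\sum_{i\geq1}(\varepsilon_i-1)\,\pi^{-1}B_i . \]
Substituting (\ref{decomp}), we obtain
\[ \pi^{-1}\one_\cD-\one_\cD=\sum_{i\geq1}(\varepsilon_i-1)\,\pi^{-1}B_i+\sum_j(\eta_j-1)(h_j-\pi^{-1}h_j). \]
Since $\nu(\pi^{-1}f,\cO_\fp)=\nu(f,\pi\cO_\fp)$, Lemma \ref{errorlemma} now gives
\begin{equation}\label{error}
\epsilon(\fb,\cD,\pi)=\prod_{i\geq1}\varepsilon_i^{\nu(B_i,\pi\cO_\fp)}\prod_j\eta_j^{\nu(h_j,\OO)}.
\end{equation}
By (\ref{integral}) and (\ref{error}), the right side of (\ref{cap}) is $u_{\fp,\lambda}(\fb,\cD)$.
\end{proof}

\subsection{The remaining auxiliary primes}\label{s:rest}

Intersections of good cones need not be good, so cutting may take us out of $\cK_\lambda$. To prove part 2) of Proposition \ref{cutprop} we show that $H_1(E,\cK/\cK_\lambda)=0$. No zeta functions are involved.

In this subsection, a \textbf{subspace} is the real span of a Shintani cone. For a subspace $W$, let $P(W)$ be the group generated by the characteristic functions of the Shintani cones spanning $W$, modulo equality almost everywhere on $W$. Let $Q(W)$ be its quotient by the classes of good cones. For a subspace $V$ and $k\geq1$, put
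\[ P_k(V)=\bigoplus_{W\subset V,\ \dim W=k}P(W), \qquad Q_k(V)=\bigoplus_{W\subset V,\ \dim W=k}Q(W), \]
and put $P_0(V)=\Z$, $Q_0(V)=0$.

A unit of $E$ stabilising a subspace has positive eigenvalues on it, so we may orient the subspaces compatibly with the action of $E$. For $v_1,\dots,v_k\in F_+$, let $\langle v_1,\dots,v_k\rangle$ be the class of $\pm\one_{C(v_1,\dots,v_k)}$, with the sign given by the orientation. It is $0$ for dependent vectors, and the empty symbol is $1\in\Z$. For independent vectors, set
\begin{equation}\label{boundary}
\partial\langle v_1,\dots,v_k\rangle=\sum_i(-1)^{i-1}\langle v_1,\dots,\widehat{v_i},\dots,v_k\rangle .
\end{equation}
This is well defined on $P(W)$, since the component of $\partial f$ on a hyperplane of $W$ is the jump of $f$ across that hyperplane. It commutes with $E$, satisfies $\partial^2=0$, and descends to $Q_\bullet(V)$. It is also injective on $P(W)$. Indeed, a function without jumps is constant, and our functions vanish outside $\R_+^n$.

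\begin{lemma}\label{exactness}
The complex $P_\bullet(V)$ is exact. If $V$ contains a good cone, then $Q_\bullet(V)$ is also exact.
\end{lemma}

\begin{proof}
Choose $w\in V\cap F_+$ and put $J_w\langle v_1,\dots,v_k\rangle=\langle w,v_1,\dots,v_k\rangle$. This is well defined on $P(W)$. It is zero if $w\in W$, and otherwise it sends $f$ to the function $x+tw\mapsto\pm f(x)$ on $W+\R_+w$.

We check that $\partial J_w+J_w\partial=1$, by induction on the degree. In degree $0$, or on $P(W)$ with $w\notin W$, this is immediate from (\ref{boundary}). If $w\in W$ and $f\in P(W)$, then $J_wf=0$. Moreover $f-J_w\partial f$ lies in $P(W)$ and has zero boundary by induction, so it is zero.

If $V$ contains a good cone, we can take $w\in\cO-\lambda$. Then $J_w$ preserves good cones and descends to $Q_\bullet(V)$.
\end{proof}

\begin{lemma}\label{acyclic}
If a subgroup $E'\subset E$ stabilises a subspace $V$, then $H_i(E',Q(V))=0$ for $i\geq1$.
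\end{lemma}

\begin{proof}
We use induction on $d=\dim V$. If $V$ contains no good cone, then
\[ Q(V)=P(V)=\bigoplus_{\epsilon\in E}\one_{\epsilon\cD}\cdot P(V). \]
The group $E'$ permutes the summands freely. So this module is induced from the trivial subgroup and has no higher homology.

Otherwise, Lemma \ref{exactness} gives an exact sequence of $E'$-modules
\[ 0\to Q(V)\to Q_{d-1}(V)\to\dots\to Q_1(V)\to0 . \]
For $k<d$, the module $Q_k(V)$ is a direct sum of modules induced from the $Q(W)$ with $\dim W=k$, each regarded as a module over the stabiliser of $W$ in $E'$. By induction and Shapiro's lemma, it has no higher homology. Dimension shifting along the sequence shows the same for $Q(V)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutprop} 2)]
Let $\cK^k\subset\cK$ and $\cK^k_\lambda\subset\cK_\lambda$ be generated by the cones, respectively the good cones, of dimension at most $k$. Restriction to the $k$-dimensional subspaces gives a surjection $\cK^k\to P_k(\R^n)$. We claim that its kernel is $\cK^{k-1}$, and that its kernel on $\cK_\lambda^k$ is $\cK_\lambda^{k-1}$.

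For this, let $f=\sum a_j\one_{C_j}$ vanish almost everywhere on $W$, where each $C_j$ spans $W$. It is enough to show that $f$ is a combination of proper faces of the $C_j$. Choose $w\in W$ outside the spans of these faces, and put $f^w(x)=\lim_{t\to0^+}f(x+tw)$. Away from these spans $f$ is locally constant on $W$, hence zero, and so $f^w=0$. On the other hand, $\one_{C_j}^w-\one_{C_j}$ is the characteristic function of a union of proper faces of $C_j$. Writing $f=f-f^w$ proves the claim.

We thus have exact sequences
\[ 0\to\cK^{k-1}/\cK^{k-1}_\lambda\to\cK^k/\cK^k_\lambda\to Q_k(\R^n)\to0 . \]
By Lemma \ref{acyclic} and Shapiro's lemma, $H_1(E,Q_k(\R^n))=0$ for all $k$. Hence $H_1(E,\cK/\cK_\lambda)=0$, and $H_0(E,\cK_\lambda)\to H_0(E,\cK)$ is injective. Part 1) says that $f$ vanishes in $H_0(E,\cK)$. It therefore vanishes in $H_0(E,\cK_\lambda)$, which is part 2).
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{exact}.

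\appendix
\section{Appendix: Signed fundamental domains}

The complex $P_\bullet=P_\bullet(\R^n)$ of \S\ref{s:rest} also gives a quick proof of Theorem \ref{cones}. We record it to show that the citation conceals no further work.

\begin{proof}[Proof of Theorem \ref{cones}]
Give $\R^n$ its standard orientation. A hyperplane spanned by elements of $F$ has equation $\sum a_ix_i=0$, where $(a_1,\dots,a_n)$ is the image of an element of $F^\ast$. It therefore does not contain $e_1$. So $f\mapsto f^{e_1}$ is well defined on $P_n$, and it sends $\langle x_1,\dots,x_n\rangle$ to $\kappa(x_1,\dots,x_n)$.

The identity $\partial J_{v_1}+J_{v_1}\partial=1$ shows, by induction on $k$, that (\ref{boundary}) holds for dependent vectors too. Applying this to $\langle x_0,\dots,x_n\rangle=0$ gives i).

It also follows that $(x_1,\dots,x_k)\mapsto\langle x_1,\dots,x_k\rangle$ maps the standard $E$-resolution of $\Z$ to the resolution $P_n\to\dots\to P_1$ of $\Z$. The terms of the latter are induced modules, as one sees by cutting along the translates of $\cD$. We obtain an isomorphism
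\[ H_{n-1}(E,\Z)\cong\ker\big(\partial:H_0(E,P_n)\to H_0(E,P_{n-1})\big). \]
The map $f\mapsto\sum_\epsilon\epsilon f$ commutes with taking jumps, and is injective on each $H_0(E,P_k)$ with $k\geq1$ by the proof of Proposition \ref{cutprop} 1). It identifies the kernel above with the invariant functions $\R_+^n\to\Z$ without jumps, that is, with the constants $\Z$. All constants occur, since $\one_\cD$ maps to $1$.

The cycle $\sum_{\tau\in S_{n-1}}\sign(\tau)[\varepsilon_{\tau(1)}|\dots|\varepsilon_{\tau(n-1)}]$ generates $H_{n-1}(E,\Z)$, and its class changes sign when $\varepsilon_1$ is inverted. It therefore maps to $\pm1$, so $\sum_\epsilon\epsilon B_0=\pm1$ almost everywhere. This sum is locally finite and unchanged by $f\mapsto f^{e_1}$, so the equality holds everywhere on $\R_+^n$.
\end{proof}

\end{document}
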